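# A short proof that the word-representable graphs are the semi-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halldórsson, Kitaev and Pyatkin proved that a graph is word-representable if and only if it has a semi-transitive orientation. We give a short, self-contained proof. Cut the word $(12\cdots n)^{n+1}$ into $n$ equal blocks, and in block $v$ move to the front the vertices that $v$ cannot reach. A small variation shows that a word-representable graph with $n$ vertices and clique number $\kappa$ has representation number at most $n-\kappa+1$. This improves the known bound $2(n-\kappa)$. It also proves the bound $n$, which was claimed in 2008 and later withdrawn.

## 1. Introduction

Graphs are finite, simple and nonempty. Two distinct letters $x,y$ *alternate* in a word if deleting all other letters leaves $xyxy\cdots$ or $yxyx\cdots$. A word $W$ over $V$, containing every letter of $V$, *represents* the graph $G=(V,E)$ if two distinct vertices alternate in $W$ exactly when they are adjacent. If such a word exists, $G$ is *(word-)representable*. A word is *$k$-uniform* if each letter occurs exactly $k$ times. The *representation number* $\mathcal R(G)$ is the least $k$ for which a $k$-uniform word represents $G$.

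An orientation of $G$ is *semi-transitive* if it is acyclic and has no shortcuts. The second condition means that whenever
$$x_0\to x_1\to\cdots\to x_t\qquad\text{and}\qquad x_0\to x_t,$$
the vertices $x_0,\dots,x_t$ are pairwise adjacent.

**Theorem 1** (Halldórsson, Kitaev, Pyatkin). *A graph is representable if and only if it has a semi-transitive orientation.*

### Previous results

Theorem 1 was stated in the 2008 preprint [1] and the conference paper [2], together with the bound $\mathcal R(G)\le n$ for representable graphs on $n$ vertices. In the journal version [3], the authors report that the lemma behind this bound is false. They give a corrected proof of Theorem 1, which yields
$$\mathcal R(G)\le 2(n-\kappa)$$
for non-complete representable graphs with clique number $\kappa$. They also give graphs with $\mathcal R(G)=\lfloor n/2\rfloor$, and ask where between $n/2$ and $2n-4$ the maximum lies.

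The proof in [3] is the simplest earlier proof that I know of, and its bound is the best general one that I know of. The substantial part of the proof is the construction of a word from an orientation, which the survey [4] omits as "rather complicated". Better bounds are known for special classes. Hefty, Horn, Muir and Owens [5] give bounds in terms of the maximum degree. Colbrook and Drysdale [6], building on work of Mozhui and Krishna, prove $\mathcal R(G)\le\lceil n/4\rceil$ for bipartite graphs with $n\ge9$.

### What is new

Section 2 proves Theorem 1 by a new and simpler construction. The only outside fact it uses is that an acyclic digraph has a topological order. Section 3 repeats the one move of that construction in mirror image to obtain the following bound.

**Theorem 2.** *If $G$ is representable, with $n$ vertices and clique number $\kappa$, then*
$$\mathcal R(G)\le n-\kappa+1.$$
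*In particular, $\mathcal R(G)\le n$.*

Section 4 compares the proof with that of [3] and credits the ideas it uses.

## 2. Proof of Theorem 1

### From a word to an orientation

Let $W$ represent $G$. Orient each edge away from the endpoint that occurs first in $W$. This orientation is acyclic. Write $|P|_x$ for the number of occurrences of $x$ in a word $P$. Two letters $x,y$ alternate in $W$, with $x$ first, exactly when $0\le |P|_x-|P|_y\le1$ for every prefix $P$ of $W$.

If $x_0\to\cdots\to x_t$ and $x_0\to x_t$, then every prefix $P$ satisfies
$$|P|_{x_0}\ge |P|_{x_1}\ge\cdots\ge |P|_{x_t}\ge |P|_{x_0}-1 .$$
So any two of the $x_i$ alternate, and are therefore adjacent.

### From an orientation to a word

Take a semi-transitive orientation of $G$. Number the vertices $1,\dots,n$ so that every arc goes from a smaller to a larger number. Place them clockwise on a circle in this order, and read vertex numbers modulo $n$.

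Say that $v$ *reaches* $u$ if the undirected graph $G$ has a path from $v$ to $u$ that moves clockwise and makes less than a full turn. In other words, the path is a subsequence of the list
$$v,\ v+1,\ \dots,\ v-1$$
of all $n$ vertices. Split this list into two subsequences: $R_v$ consists of the vertices that $v$ reaches, and $A_v$ consists of the rest. Since $v$ reaches itself, $R_v$ begins with $v$. We claim that $G$ is represented by
$$\boxed{\,W=(A_1R_1\,1)\,(A_2R_2\,2)\cdots(A_nR_n\,n).\,}$$

**Adjacent vertices alternate.** All pairs of letters alternate in $(12\cdots n)^{n+1}$. Cut this word into $n$ blocks of length $n+1$. Block $v$ is $v,v+1,\dots,v-1,v$, and $W$ is obtained by moving $A_v$ to the front of block $v$, for each $v$. The move changes the order of two occurrences only when some $y\in A_v$ passes an earlier $x\in R_v$. Such $x$ and $y$ are not adjacent, since otherwise $v$ would reach $y$ through $x$. So adjacent vertices still alternate in $W$.

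**Alternating vertices are adjacent.** Suppose that $u$ and $v$ alternate in $W$. The factor $R_v\,v$ begins and ends with $v$, so it contains $u$. Thus $v$ reaches $u$, and by symmetry $u$ reaches $v$. It remains to observe:

$$\textit{Two distinct vertices that reach each other are adjacent.}\tag{$*$}$$

This is clear if either path is a single edge. Otherwise the two paths form a cycle that goes exactly once around the circle. Read from its smallest vertex, this cycle is $x_0<x_1<\cdots<x_t$. Hence $x_0\to x_1\to\cdots\to x_t$ and $x_0\to x_t$, and by semi-transitivity its vertices are pairwise adjacent. ∎

**Example.** Orient the 4-cycle as $1\to2\to4$ and $1\to3\to4$. Then $A_2=3$, $A_4=1$, and $A_1,A_3$ are empty. The construction is
$$12341\ \ 23412\ \ 34123\ \ 41234\quad\longmapsto\quad 12341\ \ \mathbf{3}2412\ \ 34123\ \ \mathbf{1}4234 .$$
Exactly the pairs $\{2,3\}$ and $\{1,4\}$ have ceased to alternate.

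## 3. Proof of Theorem 2

The word above is $(n+1)$-uniform. To shorten it, we make the block of $v$ handle all non-edges at $v$. The vertices of a clique then need no blocks.

By Theorem 1, $G$ has a semi-transitive orientation. Keep the notation of Section 2. Split the letters of $R_v$ other than $v$ into two subsequences: $N_v$ consists of those that reach $v$, and $B_v$ consists of the rest. Rewrite the block of $v$ in two moves:
$$v,v+1,\dots,v-1,v\quad\longmapsto\quad A_v\,R_v\,v\quad\longmapsto\quad A_v\,v\,N_v\,v\,B_v. \tag{1}$$

Neither move changes the order of two occurrences of adjacent vertices. We have already checked this for the first move. In the second, a letter $x\in B_v$ passes a later letter $y$, which is either in $N_v$ or is the final $v$. In both cases $y$ reaches $v$, and $x$ precedes $y$ in the list $v+1,\dots,v-1,v$. An edge $xy$ would therefore make $x$ reach $v$, contrary to $x\in B_v$.

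By $(*)$, every letter of $N_v$ is adjacent to $v$. So in any word containing the factor $vN_vv$, the letter $v$ alternates with none of its non-neighbours.

Now let $v_1<\cdots<v_m$ be the vertices outside a maximum clique, so that $m=n-\kappa$. In the word $(12\cdots n)^{m+1}$, the positions from $(i-1)n+v_i$ to $in+v_i$ carry the factor
$$v_i,\ v_i+1,\ \dots,\ v_i-1,\ v_i\qquad(1\le i\le m).$$
These factors are disjoint, because $v_i<v_{i+1}$. Rewrite each of them by (1).

The resulting word is $(m+1)$-uniform, and adjacent vertices still alternate in it. Every non-adjacent pair contains some $v_i$, so it does not alternate. Thus the word represents $G$. ∎

Both constructions take polynomial time, since they need only a topological order and reachability computations.

**Corollary 3.** *Every representable graph on $n\ge3$ vertices has $\mathcal R(G)\le n-1$.*

*Proof.* If $G$ has an edge, then $\kappa\ge2$ and Theorem 2 applies. Otherwise $1122\cdots nn$ represents $G$. ∎

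With the examples of [3], the maximum representation number on $n\ge3$ vertices therefore lies between $\lfloor n/2\rfloor$ and $n-1$. We do not determine its exact value.

## 4. Comparison and credit

For each vertex $v$, the proof in [3] divides the other vertices into five classes: the in-neighbours $I$, the out-neighbours $O$, the other ancestors $A$, the other descendants $B$, and the remainder $T$. It sorts each class topologically and forms the word
$$A\,I\,T\,A\,v\,O\,I\,v\,B\,T\,O\,B .$$
It then verifies a four-part "covering" condition. This requires identifying the graph that the word represents, excluding edges between three pairs of classes, and checking by cases that the first occurrences form a topological order. A separate lemma shows that such words can be concatenated.

The proof in Section 2 uses two classes instead of five, and a block of three factors instead of twelve. Its blocks are cut from a single periodic word, so it needs no covering condition, no check on first occurrences and no concatenation lemma. Edges are preserved by the definition of reachability alone, and semi-transitivity is used once, in $(*)$. The same feature explains the better bound: each vertex needs a block of $n+1$ letters rather than $2n$.

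The following ideas come from earlier work, although no result of that work is assumed.

- The direction from words to orientations is the argument of [1, 3], phrased with prefix counts so that it applies directly to non-uniform words.
- Treating the non-edges one vertex at a time, and grouping the other vertices by reachability, comes from [3].
- Placing everything that is not above $v$ in front of $v$ is a standard way to build linear extensions in the dimension theory of posets.
- Viewing an acyclic orientation on a circle belongs to the theory of source-to-sink flips of Mosesjan and Pretzel (see [7]), and to the toric posets of Develin, Macauley and Reiner [8]. The cycle in $(*)$ is a *toric directed path* in the terminology of [8].

## References

1. M. M. Halldórsson, S. Kitaev, A. Pyatkin, *On representable graphs, semi-transitive orientations, and the representation numbers*, arXiv:0810.0310 (2008).
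2. M. M. Halldórsson, S. Kitaev, A. Pyatkin, *Alternation graphs*, in: Graph-Theoretic Concepts in Computer Science, Lecture Notes in Comput. Sci. 6986 (2011), 191–202.
3. M. M. Halldórsson, S. Kitaev, A. Pyatkin, *Semi-transitive orientations and word-representable graphs*, Discrete Appl. Math. 201 (2016), 164–171; arXiv:1501.07108.
4. S. Kitaev, *A comprehensive introduction to the theory of word-representable graphs*, Lecture Notes in Comput. Sci. 10396 (2017), 36–67; arXiv:1705.05924.
5. Z. Hefty, P. Horn, C. Muir, A. Owens, *Word-representable graphs: orientations, posets, and bounds*, Electron. J. Combin. 31(4) (2024), doi:10.37236/12806.
6. M. J. Colbrook, C. Drysdale, *Crown graphs maximise the representation number of bipartite graphs*, arXiv:2609.35842 (2026).
7. O. Pretzel, *On reorienting graphs by pushing down maximal vertices*, Order 3 (1986), 135–153.
8. M. Develin, M. Macauley, V. Reiner, *Toric partial orders*, Trans. Amer. Math. Soc. 368 (2016), 2263–2287; arXiv:1211.4247.
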